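\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thmint}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\disc}{disc}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\bfsigma}{\boldsymbol{\sigma}}
\newcommand{\normal}{\triangleleft}

\begin{document}

\title[Free products and PAC extensions]{On free products and pseudo algebraically closed extensions of fields}
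\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K/K_0$ be a proper separable algebraic Pseudo Algebraically Closed (PAC) extension with $K\neq K_s$, and let $M\neq K_s$ be a Galois extension of $K_0$. Bary-Soroker proved that $\gal(M)$ is not contained in $\gal(K)$. We prove that $\gal(M)$ contains a free profinite group, of the largest possible rank, which generates a free product with $\gal(K)$. If $\gal(K)$ is a pro-$p$ group, this holds in the pro-$p$ category, and in general only there. The base field is arbitrary, and the PAC hypothesis can be weakened to density in the \'etale-open topology.

We also prove a free product theorem for random automorphisms that needs no Hilbertianity, and we determine the absolute Galois groups of the PAC fields between $K_0$ and $K$ when $\gal(K)$ is not pro-$p$.
\end{abstract}
\maketitle

\section{Introduction and Results}
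This paper studies the position of $\gal(K)$ in $\gal(K_0)$ for a PAC extension $K/K_0$. We first recall what is known, then state the results and describe the method. As usual, $K_s$ and $\tilde K$ are the separable and the algebraic closure of $K$, and $\gal(K)=\gal(K_s/K)$.

\subsection{The Galois Closure Theorem}
Following Jarden and Razon \cite{JR}, an extension $K/K_0$ is \textbf{PAC} if every dominant separable rational map $V\to\bbA^r$ over $K$, with $V$ absolutely irreducible of dimension $r\geq1$, sends some point of $V(K)$ into $K_0^r$. The case $K=K_0$ is the notion of a PAC field. If $K_0$ is countable and Hilbertian, then the fixed field $K_{0s}(\bfsigma)$ is PAC over $K_0$ for almost all $\bfsigma\in\gal(K_0)^e$ \cite{JR}.

Jarden \cite{Ja06} showed that a number field has no proper Galois PAC extension besides its algebraic closure. Bary-Soroker and Jarden \cite{BSJ} extended this to finitely generated fields. The general result is the main theorem of \cite{BS}.

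\begin{thmint}[Bary-Soroker]\label{thm:BS}
If $K/K_0$ is separable algebraic and PAC, and $K\neq K_0$, then $K_s$ is the only Galois extension of $K_0$ that contains $K$.
\end{thmint}

\subsection{Dense Extensions}
We work under a weaker hypothesis. Call $K/K_0$ \textbf{dense} if for every \'etale morphism $\nu\colon V\to\bbA^r$ of $K$-varieties with $V(K)\neq\emptyset$, the set $\nu(V(K))$ meets $K_0^r$. In other words, $K_0^r$ is dense in $K^r$ for the \'etale-open topology of Johnson, Tran, Walsberg and Ye \cite{JTWY}. PAC extensions are dense, and so is the Henselization of a rank one valuation (Lemma~\ref{lem:examples}).

Our starting point is that two conjugates of $K$ already generate $K_s$. Here $K/K_0$ need be neither algebraic nor separable.

\begin{thmint}\label{thm:two}
Let $K/K_0$ be a dense extension and let $\sigma\colon K\to\tilde K$ be a $K_0$-embedding other than the inclusion. Then the compositum $K\sigma(K)$ is separably closed.
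\end{thmint}

For Henselizations this is a case of F.~K.~Schmidt's theorem on independent Henselian valuations. It is also closely related to the fact that the \'etale-open topology on $K$ is Hausdorff unless $K$ is separably closed (\cite{JTWY}, Theorem~C). We give a short direct proof.

\subsection{Free Products}
Theorems~\ref{thm:BS} and \ref{thm:two} concern intersections of subgroups of $\gal(K_0)$. The main result concerns the groups that they generate. The \textbf{weight} $w(G)$ of a profinite group $G$ is the number of its open normal subgroups. For infinite $G$ it equals $\max\{\aleph_0,\operatorname{rank}G\}$.

\begin{thmint}\label{thm:main}
Let $K/K_0$ be a proper separable algebraic extension that is PAC or, more generally, dense. Assume that $K$ is neither separably closed nor real closed. Let $M\neq K_s$ be a Galois extension of $K_0$, and put $\lambda=w(\gal(K_0))$.
\begin{enumerate}
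\item If $\gal(K)$ is not a pro-$p$ group for any $p$, then $\gal(M)$ contains a free profinite group $F$ of rank $\lambda$ such that $\langle\gal(K),F\rangle$ is the free profinite product $\gal(K)*F$.
\item If $\gal(K)$ is a pro-$p$ group, then $\gal(M)$ contains a free pro-$p$ group $F$ of rank $\lambda$ such that $\langle\gal(K),F\rangle$ is the free pro-$p$ product of $\gal(K)$ and $F$.
\end{enumerate}
\end{thmint}

A PAC field is never real closed, and in this notation Theorem~\ref{thm:BS} is the assertion $\gal(M)\not\leq\gal(K)$. The rank $\lambda$ is best possible, since no subgroup of $\gal(K_0)$ has larger weight. In Section~\ref{sec:sharp} we show that the division into (a) and (b) is necessary, that real closed fields must be excluded, and that $\gal(K)$ need not be a free factor of $\gal(K_0)$ itself.

The closest earlier results concern valuations and free products. Generalizing a theorem of Neukirch, Koenigsmann \cite{Ko} proved that every finite group is a subquotient of the absolute Galois group of a non-Henselian field, unless all decomposition groups are pro-$p$ for one prime $p$. A similar distinction between one and two primes appears in the work of Jarden \cite{Ja94}, Pop \cite{Po}, and Lopes and Zalesskii \cite{LZ} on subgroups of free profinite products. Koenigsmann allows valuations of any rank. For one non-Henselian valuation of rank one whose decomposition group $D$ is not pro-$p$, Theorem~\ref{thm:main} gives more, namely a subgroup $D*\hat F_\lambda$ of $\gal(K_0)$.

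\subsection{Random Automorphisms}
When $\gal(K)$ has countable weight, finitely many free generators can be chosen at random.

\begin{thmint}\label{thm:random}
Let $K/K_0$ be a proper separable algebraic dense extension. Assume that $\gal(K)$ has countable weight and has no open pro-$p$ subgroup for any $p$. Let $M\neq K_s$ be a Galois extension of $K_0$ and let $e\geq1$. Then for almost all $\bfsigma\in\gal(M)^e$ at least one of the following holds.
\begin{enumerate}
\item $K\cap K_s(\bfsigma)=K_0$.
\item The natural map $\gal(K)*\hat F_e\to\gal(K\cap K_s(\bfsigma))$, which sends the basis of $\hat F_e$ to $\bfsigma$, is an isomorphism.
\end{enumerate}
In particular, (b) holds almost surely if $K\cap M\neq K_0$.
\end{thmint}

If $K$ is PAC, then $\gal(K)$ is torsion free, so the condition on open subgroups only says that $\gal(K)$ is not pro-$p$. Neither alternative (a) nor the countability assumption can be omitted (Section~\ref{sec:sharp}).

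Theorem~\ref{thm:random} is modeled on Jarden's free generators theorem (\cite{FJ}, Theorem~18.5.6) and Geyer's free product theorem \cite{Ge}, in which the base field is Hilbertian, and on Lubotzky's analog for free profinite groups \cite{Lu}. Here nothing is assumed of $K_0$ except the existence of $K$.

\subsection{Intermediate PAC Fields}
A pair $H\leq\Lambda$ of profinite groups is \textbf{projective} if for every epimorphism $\beta\colon\Delta\to\Lambda$ and every subgroup $\Delta_1\leq\Delta$ with $\beta(\Delta_1)=H$ there is a homomorphic section of $\beta$ that maps $H$ into $\Delta_1$. This is one of the equivalent definitions in \cite{BS2}, Section~2. By \cite{BS2}, Theorem~1.1, a separable algebraic extension $K$ of a PAC field $E$ is PAC over $E$ if and only if the pair $\gal(K)\leq\gal(E)$ is projective. We show that a single PAC extension contains all the pairs which its weight permits.

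\begin{thmint}\label{thm:pairs}
Let $K/K_0$ be a proper separable algebraic PAC extension such that $H=\gal(K)$ is not a pro-$p$ group for any $p$. The following are equivalent for a profinite group $\Lambda$ containing $H$.
\begin{enumerate}
\item There are a PAC field $E$ with $K_0\subseteq E\subseteq K$ and an isomorphism $\Lambda\to\gal(E)$ that is the identity on $H$.
\item The pair $H\leq\Lambda$ is projective and $w(\Lambda)\leq w(\gal(K_0))$.
\end{enumerate}
\end{thmint}

In particular, every such extension has a Hilbertian intermediate field (Corollary~\ref{cor:hilbertian}).

\subsection{The Method}
Density lets us prescribe a permutation representation of an open subgroup of $\gal(K_0)$ on its intersections with the conjugates of $\gal(K)$ (Proposition~\ref{prop:approx}). This \emph{approximation property} is a variant of Razon's descent theorem \cite{Ra} and of the lifting property of \cite{BS}.

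The restrictions can be prescribed only up to conjugacy, and the image is not under direct control. We therefore give different conjugates different tasks. Some carry a given homomorphism of $\gal(K)$, three force the image to contain the alternating group, and one serves to distinguish a large number of representations from each other. These independent representations take the place of Hilbert's irreducibility theorem.

Several of the ideas are borrowed. Two primes are used to produce alternating groups in \cite{Ko,LZ}. The commutator argument for normal subgroups is adapted from the wreath product method of \cite{Ha,BS}. Many independent alternating quotients were used to study random generation by Kantor and Lubotzky \cite{KL}.

\section{Preliminaries}
\subsection{Profinite Groups}
Subgroups of profinite groups are closed, and homomorphisms and actions are continuous. Bases of free groups converge to $1$. We use freely that free profinite groups and free pro-$p$ groups are projective, and the following facts about weights (see \cite{RZ}, Section~2.6).

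The weight of an infinite profinite group bounds the weights of its subgroups and quotients, and it equals the weight of each open subgroup. If $N$ is an intersection of $\kappa$ open normal subgroups of $G$, then $G/N$ is finite for finite $\kappa$, and $w(G/N)\leq\kappa$ for infinite $\kappa$.

\begin{lemma}\label{lem:weight}
Let $S$ be an infinite subgroup of a profinite group $G$ with $w(S)<w(G)$. Then $G$ has a normal subgroup $N\neq1$ with $N\cap S=1$.
\end{lemma}

\begin{proof}
For each open normal subgroup $S_i$ of $S$ choose an open $V_i\normal G$ with $V_i\cap S\leq S_i$. Put $N=\bigcap V_i$. Then $N\cap S=1$ and $w(G/N)\leq w(S)<w(G)$.
\end{proof}

\subsection{Permutation Groups}
We write $[n]=\{1,\ldots,n\}$. We need the following theorem of Jordan (\cite{DM}, Section~3.3): for each $a$, a finite primitive group of sufficiently large degree which has a nontrivial element moving at most $a$ points contains the alternating group.

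\begin{lemma}\label{lem:three}
Let $D$ be an infinite profinite group which is not pro-$p$ for any $p$. For infinitely many $n$ there are $D$-sets $\Sigma_1,\Sigma_2,\Sigma_3$ of cardinality $n$ with the following property. If $Q\leq S_n$ contains, for each $i$, a subgroup that is permutation isomorphic to the image of $D$ in $\Sym(\Sigma_i)$, then $Q$ contains the alternating group.
\end{lemma}

\begin{proof}
We first find a maximal open subgroup of $D$, of index $a$ say, and a prime $\ell\mid a$ such that the $\ell$-Sylow subgroups of $D$ have infinite index. If no Sylow subgroup is open, any choice will do. Otherwise, as $D$ is infinite, there is exactly one prime $p$ with an open $p$-Sylow subgroup. That subgroup is proper. We take a maximal open subgroup containing it and any prime $\ell\mid a$; then $\ell\neq p$.

Thus $D$ acts primitively on a set $\Delta'$ of cardinality $a$. The open subgroups that contain an $\ell$-Sylow subgroup give transitive $D$-sets $\Delta$ of arbitrarily large cardinality $m$ prime to $\ell$. Take $m>a$, and let $n$ be the least multiple of $a$ greater than $m$. Then $0<n-m<a$ and $m>n/2$. Let $\Sigma_1$ and $\Sigma_2$ be obtained from $\Delta$ and $\Delta'$, respectively, by adding fixed points. Let $\Sigma_3$ consist of $n/a$ copies of $\Delta'$.

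Let $Q$ be as in the statement. All its orbits have length divisible by $a$, and one has length at least $m$. So $Q$ is transitive. Suppose that it has a system of blocks of size $b$, with $1<b\leq n/2$.

If a subgroup of $Q$ is transitive on a set of more than $b$ points and fixes all other points, then that set is a union of blocks. Indeed, a block meeting both the set and its complement would be invariant under the subgroup, and so would contain the set. Applied to the copy of $\Delta$, this gives $b\mid n-m$, so $b<a$. Applied next to the copy of $\Delta'$, it contradicts the primitivity of $\Delta'$.

Hence $Q$ is primitive. It has a nontrivial element moving at most $a$ points, so Jordan's theorem applies when $m$ is large.
\end{proof}

The next lemma is standard.

\begin{lemma}\label{lem:independent}
Let $\Omega_1,\ldots,\Omega_s$ be pairwise nonisomorphic $V$-sets of cardinality $n\geq7$, and let $N\normal V$. If the image of $N$ in each $\Sym(\Omega_i)$ contains $\Alt(\Omega_i)$, then its image in $\prod\Sym(\Omega_i)$ contains $\prod\Alt(\Omega_i)$.
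\end{lemma}

\begin{proof}
Let $\psi_i\colon V\to\Sym(\Omega_i)$ be the actions. We may assume that $V$ is finite and, replacing $N$ by $[N,N]$, that $\psi_i(N)=\Alt(\Omega_i)$. These groups are nonabelian and simple, so it suffices to show that the maps $\psi_i|_N$ have distinct kernels.

Suppose that $\psi_i|_N$ and $\psi_j|_N$ have the same kernel. Every automorphism of the alternating group is induced by $S_n$, so we can identify $\Omega_i$ with $\Omega_j$ in such a way that $\psi_i|_N=\psi_j|_N$. For $v\in V$ the element $\psi_j(v)^{-1}\psi_i(v)$ then centralizes the alternating group, and so is trivial. Hence $\Omega_i\cong\Omega_j$ and $i=j$.
\end{proof}

\section{The Approximation Property}
In this section we prove Theorem~\ref{thm:two} and translate density into group theory.

\subsection{Basic Properties of Dense Extensions}
If $K/K_0$ is dense or PAC, then clearly so is $K/K_1$ for every intermediate field $K_1$. If $K/K_0$ is dense and proper, then $K_0$ is infinite, for otherwise we could take $V=\bbA^1\smallsetminus K_0$.

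\begin{lemma}\label{lem:examples}
The extension $K/K_0$ is dense in each of the following cases.
\begin{enumerate}
\item $K/K_0$ is PAC.
\item $K$ is real closed, or Henselian for a nontrivial valuation, and $K_0$ is dense in $K$ for the order topology or the valuation topology, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu\colon V\to\bbA^r$ be \'etale with $V(K)\neq\emptyset$. A connected component of $V$ that has a $K$-point is smooth and geometrically connected, hence absolutely irreducible. On it $\nu$ is dominant and separable. This proves (a). In case (b) the set $\nu(V(K))$ is open in $K^r$ by the implicit function theorem.
\end{proof}

\begin{lemma}\label{lem:algebra}
Let $K/K_0$ be dense, with $K$ infinite. Let $R$ be a finite product of finite field extensions of $K$, with $K$-basis $r_1,\ldots,r_m$. Let $E$ be an \'etale $R$-algebra that is free of rank $n\geq1$. Then $E\cong R[Z]/(f)$ for a monic polynomial $f$ with coefficients in $\sum_jK_0r_j$ and with $\disc f\in R^\times$.
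\end{lemma}

\begin{proof}
Identify $E$ with $R^n$ as a module. For $z\in E$ let $f_z\in R[Z]$ be the characteristic polynomial of $z$, and let $\chi(z)\in R^n$ be the vector of its nonleading coefficients. Then $\chi$ is a polynomial map over $R$.

Over the separable closure of a factor of $R$ the algebra $E$ splits. In the resulting coordinates $\chi$ is given, up to signs, by the elementary symmetric functions, whose Jacobian determinant is $\pm\prod_{i<j}(z_i-z_j)$. It follows that if $\disc f_z\in R^\times$, then the differential $d\chi_z\colon R^n\to R^n$ is bijective, and $Z\mapsto z$ gives an isomorphism $R[Z]/(f_z)\cong E$. Such $z$ exist because the factors of $R$ are infinite.

Using the basis $r_1,\ldots,r_m$, regard $\chi$ as a morphism $\bbA^{mn}\to\bbA^{mn}$ over $K$. Its differential at $z$ is $d\chi_z$, viewed as a $K$-linear map. Let $V$ be the open set on which neither its Jacobian determinant nor $N_{R/K}(\disc f_z)$ vanishes. Then $\chi|_V$ is \'etale and $V(K)\neq\emptyset$. By density there is $z\in V(K)$ with $\chi(z)\in K_0^{mn}$. Take $f=f_z$.
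\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}
Choose $c\in K$ with $c'=\sigma(c)\neq c$. Then $K\neq K_0$, so $K$ is infinite. Put $K'=K(c')$ and $R=K\times K'$. The minimal polynomials of $c$ and $c'$ over $K$ are distinct, so $R$ has a $K$-basis consisting of powers of $(c,c')$.

Let $L/K$ be a separable extension of degree $n$. Apply Lemma~\ref{lem:algebra} to $E=K^n\times(L\otimes_KK')$. We obtain $f\in K_0[T,Z]$, monic in $Z$, such that
\[
K[Z]/(f(c,Z))\cong K^n,\qquad K'[Z]/(f(c',Z))\cong L\otimes_KK'.
\]
By the first isomorphism $f(c,Z)$ is a product of distinct linear factors over $K$. Applying $\sigma$, we see that the same holds for $f(c',Z)$ over $\sigma(K)$. By the second isomorphism the algebra $L$ splits over $K\sigma(K)$, so $L\subseteq K\sigma(K)$. Thus $K_s\subseteq K\sigma(K)\subseteq\tilde K$. \qed

\begin{remark}
Little is lost by considering only separable algebraic extensions from now on. Let $K/K_0$ be dense, with $K$ infinite, and put $K_1=K\cap K_{0s}$. Then $K_1/K_0$ is dense, because the points in a fiber of an \'etale morphism are separable algebraic. Lemma~\ref{lem:algebra} with $R=K$ gives $K_s=KK_{0s}$, so $\gal(K)\cong\gal(K_1)$. For PAC extensions this is \cite{BS}, Theorem~4.2.
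\end{remark}

\subsection{Approximation of Permutation Representations}\label{sec:setup}
Until the end of Section~\ref{sec:free} we fix a proper separable algebraic dense extension $K/K_0$ with $K$ neither separably closed nor real closed. We put
\[
G=\gal(K_0),\qquad H=\gal(K),\qquad \lambda=w(G).
\]
By the Artin--Schreier theorem $H$ is infinite. Let $X=G/H$ be the space of $K_0$-embeddings $K\to K_s$, and let $o\in X$ be the inclusion. For $W\leq G$ and $x\in X$ we denote by $W_x$ the stabilizer of $x$ in $W$. Theorem~\ref{thm:two} says that
\begin{equation}\label{eq:malnormal}
G_x\cap G_y=1\qquad\text{for distinct }x,y\in X.
\end{equation}
So $H$ acts freely on the nonempty set $X\smallsetminus\{o\}$, and $X$ is infinite. An open subgroup of $G$ has finitely many orbits on $X$, and all its orbits and stabilizers are infinite. A proper open subgroup that contains $H$ has at least two orbits.

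\begin{proposition}[The approximation property]\label{prop:approx}
Let $W\leq G$ be open and let $x_1,\ldots,x_r\in X$ lie in distinct $W$-orbits. For each $i$ let $\Omega_i$ be a $W_{x_i}$-set of cardinality $n$. Then there is a $W$-set $\Omega$ which is isomorphic to $\Omega_i$ as a $W_{x_i}$-set for each $i$, and on which $W_x$ acts trivially for all $x\notin\bigcup_iWx_i$.
\end{proposition}

\begin{proof}
Adding trivial actions, we may assume that the $x_i$ represent all the orbits. Let $L$ be the fixed field of $W$, and put $K_i=Lx_i(K)$, so that $\gal(K_i)=W_{x_i}$. The map $a\otimes b\mapsto(a\,x_i(b))_i$ identifies $R=L\otimes_{K_0}K$ with $\prod K_i$. Let $E_i$ be the \'etale $K_i$-algebra that corresponds to $\Omega_i$. Apply Lemma~\ref{lem:algebra} to $\prod E_i$, using a $K_0$-basis of $L$ as the $K$-basis of $R$. We get a separable $f\in L[Z]$ with $K_i[Z]/(f)\cong E_i$ for all $i$. Let $\Omega$ be the set of its roots.
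\end{proof}

\begin{corollary}\label{cor:split}
Let $W\leq G$ be open, let $x,y\in X$ lie in distinct $W$-orbits, and let $D$ be an open normal subgroup of $W_y$. Then there is an open $W'\normal W$ with $W_x\leq W'$ and $W'\cap W_y=D$.
\end{corollary}

\begin{proof}
Prescribe the action on $W_y/D$ at $y$, and let $W'$ be the kernel of the action on $\Omega$.
\end{proof}

Since $W_y$ is infinite, the index $(W:W')$ can be made arbitrarily large. Note that $Wx$ is a union of $(W:W')$ orbits of $W'$, and that $W'_z=W_z$ for all $z\in Wx$.

\subsection{Normal Subgroups}
\begin{lemma}\label{lem:normal}
Let $1\neq N\normal G$.
\begin{enumerate}
\item The orbit $No$ is infinite.
\item If $H$ is pro-$p$, then $p$ divides the order of $N$.
\item $w(N)=\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $N$ fixed $o$, it would fix all of $X$, contrary to \eqref{eq:malnormal}. So $No\smallsetminus\{o\}$ is nonempty, and $H$ acts freely on it. This proves (a).

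Let $a\in N\smallsetminus H$, let $V\normal G$ be open with $ao\notin Vo$, and let $1\neq h\in V\cap H$. Proposition~\ref{prop:approx} gives a homomorphism $\psi$ from $V$ to a finite symmetric group such that $\psi(h)\neq1$ and $\psi(V_z)=1$ for all $z\notin Vo$. The element $c=h\cdot ah^{-1}a^{-1}$ lies in $N\cap V$, and $\psi(c)=\psi(h)\neq1$. This proves (b).

Suppose that $w(N)<\lambda$. By Lemma~\ref{lem:weight} there is $1\neq N'\normal G$ with $N\cap N'=1$, and then $N'$ centralizes $N$. By (a) we can choose $b\in N'\smallsetminus H$, and then $a\in N$ with $ao\notin\{o,b^{-1}o\}$. Carry out the above construction with $V$ so small that $ao,bo,bao\notin Vo$. Then $c=bcb^{-1}\in V_{bo}V_{bao}$, so $\psi(c)=1$. This contradiction proves (c).
\end{proof}

\section{The Extension Property}
Let $\calC$ be the class of finite $p$-groups if $H$ is pro-$p$, and the class of all finite groups if $H$ is not pro-$p$ for any $p$. The aim of this section is the following statement.

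\begin{proposition}[The extension property]\label{prop:extension}
There are subgroups $H\leq U\leq G_1\leq G$, with $U$ pro-$\calC$, such that the following holds. Let $N\normal G_1$ satisfy $w(G_1/N)<\lambda$, let $A\in\calC$, and let $\theta\colon H\to A$ be a homomorphism. Then there are a subgroup $H\leq U^*\leq U$ and an extension $\psi\colon U^*\to A$ of $\theta$ for which
\[
U^*\to(UN/N)\times A,\qquad u\mapsto(uN,\psi(u)),
\]
is surjective.
\end{proposition}

In the proof we may replace $A$ by a larger finite group, since afterwards we can replace $U^*$ by $\psi^{-1}(A)$.

\subsection{Independent Extensions}
Call an open subgroup $U$ of $G$ \textbf{admissible} if $H\leq U$ and there is $x_0\in X\smallsetminus Uo$ such that $U_{x_0}$ is not pro-$p$ for any $p$. Measures below are normalized Haar measures.

\begin{proposition}\label{prop:many}
Let $U$ be admissible, let $1\neq N\normal U$, and let $\theta\colon H\to S_d$ be a homomorphism. There is an integer $c\geq1$ with the following property. For every $k\geq1$ there are arbitrarily large $n$ for which one can find $s\geq n^k$ open subgroups $H\leq U_j\leq U$ and extensions $\psi_j\colon U_j\to S_d$ of $\theta$ such that, for each $g\in U$ and $b\in S_d$, the sets
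\[
\mathcal E_j(g,b)=\{v\in N\mid gv\in U_j,\ \psi_j(gv)=b\},\qquad j=1,\ldots,s,
\]
are independent events in $N$, each of measure at least $n^{-c}$.
\end{proposition}

\begin{proof}
The proof has five steps.

\textbf{Step A.} \textit{Auxiliary subgroups.}
Let $x_0$ be as in the definition of admissibility, and put $D=U_{x_0}$. If $N$ fixed $x_0$, it would fix the infinite orbit $Ux_0$ pointwise, contrary to \eqref{eq:malnormal}. So there is $y\in N\smallsetminus D$. Choose an open subgroup $D\leq W_1\leq U$ with $y\notin W_1$. Then
\begin{equation}\label{eq:outside}
yx_0\notin W_1x_0\cup Uo.
\end{equation}
Corollary~\ref{cor:split}, applied to $W_1$ and the points $x_0,o$, gives an open $W\normal W_1$ of index at least $4$ with $D\leq W$. Choose $x_1,x_2,x_3\in W_1x_0$ such that $x_0,\ldots,x_3$ lie in distinct $W$-orbits. Then $W_{x_0}=D$ and $W_{x_i}\cong D$. Choose an open $V\normal U$ with $V\leq W$ and $V\cap H\leq\ker\theta$. Put $I=U/W$ and $c=d|I|$. None of these choices depends on $k$ or $n$.

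\textbf{Step B.} \textit{Actions at $x_0,\ldots,x_3$.}
By the \emph{type} of an action on a finite set we mean the multiset of its orbit lengths. Choose open normal subgroups
\[
V_{x_0}=D_0>D_1>\cdots>D_{k+1}
\]
of $D$, the inclusions being strict. Let $n\geq\max\{7,d+2\}$ be a large integer as in Lemma~\ref{lem:three}, and regard the set $\Sigma_i$ given there as a $W_{x_i}$-set.

For integers $m_1,\ldots,m_{k+1}$ with $1\leq m_i\leq n/((k+1)(D:D_i))$, form the $D$-set of cardinality $n$ that consists of $m_i$ copies of $D/D_i$ for each $i$, together with fixed points. On this set $D_0$ has exactly $m_i(D:D_0)$ orbits of length $(D_0:D_i)$. So $D_0$ acts nontrivially, and different tuples give different types. For large $n$ the number of tuples is at least $\varepsilon n^{k+1}$, with $\varepsilon>0$ independent of $n$.

Discard the at most three tuples for which this type equals the type of $V_{x_i}$ on $\Sigma_i$ for some $i\in\{1,2,3\}$. For large $n$ we are left with $s\geq n^k$ sets $B_1,\ldots,B_s$, on which $V_{x_0}$ has distinct types $\tau_1,\ldots,\tau_s$.

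\textbf{Step C.} \textit{Construction of $U_j$ and $\psi_j$.}
Let $u_1W,\ldots,u_rW$ represent the $H$-orbits on $I$. The points $z_\nu=u_\nu^{-1}o$ represent the $W$-orbits on $Uo$, and $u_\nu W_{z_\nu}u_\nu^{-1}$ is the stabilizer of $u_\nu W$ in $H$. Let $C_\nu$ be the set $[n]$, with $w\in W_{z_\nu}$ acting on $[d]$ as $\theta(u_\nu wu_\nu^{-1})$ and fixing the other points.

For each $j$, Proposition~\ref{prop:approx} gives a $W$-set $\Omega_j$ which restricts to $B_j$ at $x_0$, to $\Sigma_i$ at $x_i$ for $i=1,2,3$, to $C_\nu$ at $z_\nu$, and to the trivial action at the points of all other orbits. Let $Y_j=U\times_W\Omega_j$ be the induced $U$-set. Its elements are classes $[u,\omega]$, with $[uw,\omega]=[u,w\omega]$ for $w\in W$. It maps onto $I$, and we denote the fiber over $t\in I$ by $Y_{j,t}$.

Let $\omega_{j,\nu,i}\in\Omega_j$ correspond to $i\in[d]\subseteq C_\nu$. If $h\in H$ fixes $u_\nu W$, then $h[u_\nu,\omega_{j,\nu,i}]=[u_\nu,\omega_{j,\nu,\theta(h)i}]$. Therefore
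\[
\iota_j(hu_\nu W,\theta(h)i)=h[u_\nu,\omega_{j,\nu,i}]\qquad(h\in H)
\]
is a well defined injection $\iota_j\colon I\times[d]\to Y_j$. It satisfies $\iota_j(t,i)\in Y_{j,t}$ and $h\iota_j(t,i)=\iota_j(ht,\theta(h)i)$ for $h\in H$.

Let $U_j$ be the set of $g\in U$ for which there is $b\in S_d$ with
\begin{equation}\label{eq:diagonal}
g\,\iota_j(t,i)=\iota_j(gt,bi)\qquad\text{for all }t\in I,\ i\in[d].
\end{equation}
The element $b$ is unique, and we call it $\psi_j(g)$. Then $U_j$ is an open subgroup containing $H$, and $\psi_j$ is a homomorphism extending $\theta$.

\textbf{Step D.} \textit{The image of $N$ in $\prod_j\Sym(Y_j)$ contains $\Pi=\prod_{j,t}\Alt(Y_{j,t})$.}
By Lemma~\ref{lem:three} the image of $W$ in $\Sym(\Omega_j)$ contains $\Alt(\Omega_j)$. Take $h\in V_{x_0}$ that acts nontrivially on $\Omega_j$. By \eqref{eq:outside} the element $yh^{-1}y^{-1}\in V_{yx_0}$ acts trivially, so $hyh^{-1}y^{-1}\in N\cap V$ acts nontrivially. As $N\cap V\normal W$, its image contains $\Alt(\Omega_j)$.

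The group $V$ preserves each fiber, and $Y_{j,uW}$ is isomorphic to $\Omega_j$ with $v\in V$ acting as $u^{-1}vu$. As $N\cap V\normal U$, its image on each fiber contains the alternating group. By Lemma~\ref{lem:independent} it remains to show that the $V$-sets $Y_{j,t}$ are pairwise nonisomorphic.

The type of $V_x$ on $\Omega_j$ depends only on the orbit $Wx$. It is $\tau_j$ on $Wx_0$. On $Wx_1,Wx_2,Wx_3$ it is none of $\tau_1,\ldots,\tau_s$, by Step~B. For all other $x$ the group $V_x$ acts trivially; at $z_\nu$ this holds because $V\cap H\leq\ker\theta$. Now the type of $V_x$ on $Y_{j,uW}$ is the type of $V_{u^{-1}x}$ on $\Omega_j$. So it belongs to $\{\tau_1,\ldots,\tau_s\}$ precisely when $x\in uWx_0$, and then it is $\tau_j$. Hence the $V$-set $Y_{j,uW}$ determines $j$ and $uWx_0$. Since $U_{x_0}\leq W$, it also determines $uW$.

\textbf{Step E.} \textit{The measures.}
We may compute in the finite image $\bar N$ of $N$ from Step~D. Consider a coset $v_0\Pi$ in $\bar N$, and put $g'=gv_0$. The group $\Pi$ acts trivially on $I$. So, by \eqref{eq:diagonal}, the event $\mathcal E_j(g,b)$ occurs for $v_0\pi$ if and only if
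\[
\pi\,\iota_j(t,i)=(g')^{-1}\iota_j(g't,bi)\qquad\text{for all }t\in I,\ i\in[d].
\]
For each $t$ this requires the $(j,t)$-component of $\pi$ to send $d$ given distinct points of $Y_{j,t}$ to $d$ given distinct points of $Y_{j,t}$. The group $\Alt(Y_{j,t})$ is $d$-transitive. Hence on each coset the events are independent, and each has probability $((n-d)!/n!)^{|I|}\geq n^{-c}$. This value does not depend on the coset, so the same is true on $\bar N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:extension} when $H$ is not pro-$p$]
Take a proper open subgroup $W$ of $G$ that contains $H$. Corollary~\ref{cor:split} gives a proper open $U\normal W$ with $H\leq U$. For $x_0\in Wo\smallsetminus Uo$ we have $U_{x_0}\cong H$, so $U$ is admissible. Put $G_1=U$.

Since $w(U)=\lambda$, the condition $w(U/N)<\lambda$ implies $N\neq1$. We may assume that $A=S_d$. Take for $(U^*,\psi)$ one of the pairs $(U_j,\psi_j)$ of Proposition~\ref{prop:many}. All the sets $\mathcal E_j(g,b)$ are nonempty, which is the required surjectivity.
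\end{proof}

\subsection{The Pro-$p$ Case}
Let $P_k\leq S_{p^k}$ be the iterated wreath product defined by $P_1=\bbF_p$ and $P_k=\bbF_p^{\Delta}\rtimes P_{k-1}$, where $\Delta=[p^{k-1}]$. It is a $p$-Sylow subgroup of $S_{p^k}$, so every finite $p$-group embeds in some $P_k$. It is generated by $k$ elements $t_1,\ldots,t_k$ of order $p$.

\begin{lemma}\label{lem:approxp}
Assume that $G$ is pro-$p$. Let $W\leq G$ be open, let $x_1,\ldots,x_r\in X$ lie in distinct $W$-orbits, and let $\theta_i\colon W_{x_i}\to P_k$ be homomorphisms. Then there is a homomorphism $W\to P_k$ whose restriction to each $W_{x_i}$ is $P_k$-conjugate to $\theta_i$.
\end{lemma}

\begin{proof}
Let $k=1$. By additivity we may assume that $\theta_1\neq0$ and that the other $\theta_i$ vanish. Apply Proposition~\ref{prop:approx} with $n=p$ to the action defined by $\theta_1$. The image of $W$ in $\Sym(\Omega)$ is a $p$-group, so it equals the image of $W_{x_1}$. Identifying that image with $\bbF_p$ through $\theta_1$ gives the required map.

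Let $k>1$. By induction, and after conjugating the $\theta_i$, there is $\bar\psi\colon W\to P_{k-1}$ which extends the projections of all the $\theta_i$. It makes $B=\bbF_p^\Delta$ a $W$-module. The lifts of $\bar\psi$ to $P_k$, up to conjugation by $B$, are classified by $H^1(W,B)$, and likewise for each $W_{x_i}$. So we must show that
\[
H^1(W,B)\to\prod_iH^1(W_{x_i},B)
\]
is surjective. The module $B$ is a direct sum of modules induced from the trivial module $\bbF_p$ of open subgroups $W'\leq W$. For such a summand, Shapiro's lemma and Mackey's formula identify the above map with
\[
\Hom(W',\bbF_p)\to\prod_z\Hom(W'_z,\bbF_p),
\]
where $z$ runs over representatives of the $W'$-orbits on $\bigcup_iWx_i$. This map is surjective by the case $k=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:extension} when $H$ is pro-$p$]
\textbf{Step A.} \textit{We may assume that $G$ is pro-$p$.}
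Let $S$ be a $p$-Sylow subgroup of $G$ containing $H$. Apply Corollary~\ref{cor:split} to a proper open subgroup $W\geq H$, with $x=o$ and $D\neq W_y$. It gives an open subgroup that contains $H$ and has index divisible by $p$. So $S\neq H$. By Lemma~\ref{lem:normal}(b), $S$ meets every nontrivial normal subgroup of $G$ nontrivially. So $w(S)=\lambda$ by Lemma~\ref{lem:weight}. We replace $K_0$ by the fixed field of $S$.

\textbf{Step B.} \textit{Choice of $G_1$ and $U$.}
Let $G_1$ be a maximal open subgroup of $G$ containing $H$; it is normal in $G$. Let $U$ be the normal closure of $H$ in $G_1$. We claim that $w(G_1/U)=\lambda$.

Take $y\in X\smallsetminus G_1o$. Then $G_y\leq G_1$, and $G_y\cap U=1$ by Corollary~\ref{cor:split}. Hence $w(G_1/U)\geq w(H)$, which proves the claim if $w(H)=\lambda$. If $w(H)<\lambda$, then $\lambda$ is uncountable, so $\Hom(G_1,\bbF_p)$ has cardinality $\lambda$, while $\Hom(H,\bbF_p)$ has smaller cardinality. Thus $\lambda$ characters of $G_1$ vanish on $H$, and hence on $U$. The claim follows.

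\textbf{Step C.} \textit{Construction of $\psi$.}
Let $N$ and $\theta$ be given; we may assume that $A=P_k$. The group $NU/U$ is infinite, because otherwise an open subgroup of $G_1/U$ would embed in $G_1/NU$, which has weight less than $\lambda$. Choose $y_0,\ldots,y_k\in N$ and an open $W\normal G_1$ containing $U$ such that $1,y_0,\ldots,y_k$ are distinct modulo $W$. The points $o,y_0o,\ldots,y_ko$ lie in distinct $W$-orbits. Their stabilizers are $H$ and the groups $y_iHy_i^{-1}$, all contained in $U$.

Choose $h\in H$ outside the kernel of some homomorphism $H\to\bbF_p$. By Lemma~\ref{lem:approxp}, followed by a conjugation, there is $\psi\colon W\to P_k$ such that $\psi|_H=\theta$, $\psi(y_0Hy_0^{-1})=1$, and $\psi(y_ihy_i^{-1})$ is conjugate to $t_i$ for $1\leq i\leq k$. The elements $y_ihy_i^{-1}\cdot y_0h^{-1}y_0^{-1}$ lie in $N\cap U$. So $\psi(N\cap U)$ contains a conjugate of each $t_i$. Since the maximal subgroups of $P_k$ are normal, $\psi(N\cap U)=P_k$. Hence $U^*=U$ and $\psi|_U$ have the required property.
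\end{proof}

\section{Free Products}\label{sec:free}
\subsection{Proof of Theorem~\ref{thm:main}}
Let $F$ be the free pro-$\calC$ group of rank $\lambda$, and let $\Gamma$ be the free pro-$\calC$ product of $H$ and $F$. We need an embedding $\Gamma\to G$ that is the identity on $H$ and maps $F$ into $\gal(M)$.

\textbf{Step A.} \textit{The case $M=K_0$.}
Let $U$ and $G_1$ be as in Proposition~\ref{prop:extension}. Since $w(H)\leq\lambda$, we have $w(\Gamma)=\lambda$. List the open normal subgroups of $\Gamma$ as $\Gamma_\alpha$, $\alpha<\lambda$. We construct by transfinite induction open subgroups $V_\alpha\normal G_1$ for $\alpha<\lambda$, and homomorphisms $\phi_\alpha\colon\Gamma\to U$ for $\alpha\leq\lambda$. With $N_\alpha=\bigcap_{\beta<\alpha}V_\beta$ and $N_0=G_1$, they will satisfy:
\begin{enumerate}
\item $\phi_\alpha$ is the identity on $H$;
\item $\phi_\alpha\equiv\phi_\beta$ modulo $N_\beta$ for $\beta\leq\alpha$;
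\item $\phi_{\alpha+1}^{-1}(V_\alpha)\leq\Gamma_\alpha$.
\end{enumerate}

Let $\phi_0$ be the identity on $H$ and trivial on $F$. Suppose that $\alpha<\lambda$ and that $\phi_\alpha$ and $N_\alpha$ are defined. Then $w(G_1/N_\alpha)<\lambda$. Let $\rho\colon\Gamma\to A=\Gamma/\Gamma_\alpha$ be the quotient map, and let $U^*$ and $\psi$ be given by Proposition~\ref{prop:extension} for $N_\alpha$ and $\rho|_H$. As $F$ is projective, the homomorphism
\[
F\to(UN_\alpha/N_\alpha)\times A,\qquad x\mapsto(\phi_\alpha(x)N_\alpha,\rho(x)),
\]
lifts to $U^*$. Together with the inclusion of $H$, this lift defines $\phi_{\alpha+1}\colon\Gamma\to U^*$. It satisfies (a) and (b), and $\psi\phi_{\alpha+1}=\rho$. Choose an open $V_\alpha\normal G_1$ with $V_\alpha\cap U^*\leq\ker\psi$. Then (c) holds.

Let $\alpha\leq\lambda$ be a limit ordinal. By (b), the earlier maps define a homomorphism
\[
\Gamma\to\varprojlim_{\beta<\alpha}UN_\beta/N_\beta=UN_\alpha/N_\alpha.
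\]
Lift its restriction to $F$ to a map $F\to U$, and extend this by the identity of $H$ to obtain $\phi_\alpha$.

Finally, $\phi_\lambda\equiv\phi_{\alpha+1}$ modulo $V_\alpha$, so $\ker\phi_\lambda\leq\Gamma_\alpha$ for every $\alpha<\lambda$. Thus $\phi_\lambda$ is injective.

\textbf{Step B.} \textit{Arbitrary $M$.}
Put $N=\gal(M)$. By Lemma~\ref{lem:normal} the group $HN=\gal(K\cap M)$ contains $H$ properly and has weight $\lambda$. Step~A, applied to the dense extension $K/(K\cap M)$, allows us to regard $\Gamma$ as a subgroup of $HN$.

Since $H\to HN/N$ is surjective and $F$ is projective, there is a homomorphism $\eta\colon F\to H$ with $x\eta(x)^{-1}\in N$ for all $x\in F$. Consider the endomorphism of $\Gamma$ that is the identity on $H$ and sends each basis element $x$ of $F$ to $x\eta(x)^{-1}$. It is an automorphism, whose inverse is defined by $x\mapsto x\eta(x)$. It maps $F$ into $N$, so it gives the required embedding. \qed

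\subsection{Proof of Theorem~\ref{thm:random}}
The hypothesis implies that $H$ is infinite, so we are in the situation of Section~\ref{sec:setup}. Let $U$ be a proper open subgroup of $G$ containing $H$. It is admissible, since each $U_x$ is isomorphic to an open subgroup of $H$. The group $N_U=U\cap\gal(M)$ is normal in $U$, and it is nontrivial by Lemma~\ref{lem:normal}(a).

Fix a homomorphism $\rho\colon H*\hat F_e\to S_d$. Put $\theta=\rho|_H$, and let $b_1,\ldots,b_e$ be the images of the basis. Apply Proposition~\ref{prop:many} to $N_U$, with $k=ce+1$. The sets $\prod_{i=1}^e\mathcal E_j(1,b_i)$, $j=1,\ldots,s$, are independent events in $N_U^e$, each of measure at least $n^{-ce}$. The complement of their union has measure at most
\[
(1-n^{-ce})^{n^{ce+1}}\leq\exp(-n).
\]
If $\bfsigma$ lies in the $j$th set, then $\langle H,\bfsigma\rangle\leq U_j$, and $\rho$ is the composite of the natural epimorphism $H*\hat F_e\to\langle H,\bfsigma\rangle$ with $\psi_j$. As $n$ is arbitrarily large, $\rho$ factors through that epimorphism for almost all $\bfsigma\in N_U^e$.

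Since $w(H)=\aleph_0$, there are only countably many pairs $(d,\rho)$. The maps $\rho$ separate the elements of $H*\hat F_e$. Hence (b) holds for almost all $\bfsigma\in N_U^e$.

The set of $\bfsigma\in\gal(M)^e$ for which (a) fails is the union of the open sets $N_U^e$, as $U$ varies. By the regularity of the Haar measure, countably many of them cover this union up to a null set. \qed

\section{Intermediate PAC Fields}
The proof of the next lemma adapts an argument of Jarden \cite{Ja97}. It uses Neumann's theorem \cite{Ne}: a finitely generated regular extension of a field $K_0$ has a separating transcendence basis $\mathbf t$ such that its Galois closure over $K_0(\mathbf t)$ is regular over $K_0$.

\begin{lemma}\label{lem:core}
Let $K/K_0$ be a separable algebraic PAC extension. Then the largest Galois extension $C$ of $K_0$ contained in $K$ is a PAC field.
\end{lemma}

\begin{proof}
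By \cite{FJ}, Theorem~11.2.3, it suffices to find a $C$-point on every absolutely irreducible plane curve defined over $K_0$. By Neumann's theorem there is an absolutely irreducible curve $V$ over $K_0$ which maps to the given curve and is a finite \'etale Galois cover of an open subset of $\bbA^1$. Since $K/K_0$ is PAC, some point of $V(K)$ lies over a $K_0$-point of $\bbA^1$. Its residue field is Galois over $K_0$ and is contained in $K$. So the point lies in $V(C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
If $E$ is as in (a), then $K/E$ is a PAC extension of a PAC field, and (b) follows from \cite{BS2}, Theorem~1.1.

Assume (b), and put $\lambda=w(\gal(K_0))$. Let $C$ be as in Lemma~\ref{lem:core}. Theorem~\ref{thm:main} with $M=C$ gives a subgroup $H*\hat F_\lambda$ of $\gal(C)$. Since $w(\Lambda)\leq\lambda$, there is an epimorphism $H*\hat F_\lambda\to\Lambda$ that is the identity on $H$. It has a section that maps $H$ into $H$, and this section is necessarily the identity on $H$. Let $E$ be the fixed field of the image of the section. Then $C\subseteq E\subseteq K$, and $E$ is PAC because it is algebraic over the PAC field $C$.
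\end{proof}

\begin{corollary}\label{cor:hilbertian}
Under the hypotheses of Theorem~\ref{thm:pairs}, there is a Hilbertian PAC field $E$ between $K_0$ and $K$ such that $\gal(E)$ is free of rank $\lambda=w(\gal(K_0))$.
\end{corollary}

\begin{proof}
Take the fixed field of $H*\hat F_\lambda$ in the preceding proof. As $H$ is projective of rank at most $\lambda$, a lemma of Haran and Lubotzky gives $H*\hat F_\lambda\cong\hat F_\lambda$ (\cite{BS2}, Section~3.1). By Roquette's theorem, a PAC field whose absolute Galois group is free of infinite rank is Hilbertian (\cite{FJ}, Corollary~27.3.3).
\end{proof}

\section{Sharpness of the Results}\label{sec:sharp}
\subsection{The Free Product Theorem}
\begin{example}
\textit{$\gal(K)$ need not be a free factor of $\gal(K_0)$.}
For almost all $\bfsigma\in\gal(\bbQ)^2$ the field $K=\tilde\bbQ(\bfsigma)$ is PAC over $\bbQ$ and $\gal(K)\cong\hat F_2$ (\cite{JR} and \cite{FJ}, Theorem~18.5.6). A free factor is a quotient. But $\bbZ_p^2$ is not a quotient of $\gal(\bbQ)$, by the Kronecker--Weber theorem.
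\end{example}

\begin{example}\label{ex:prop}
\textit{In Theorem~\ref{thm:main}(b) one cannot leave the pro-$p$ category.}
Let $H\neq1$ be a free pro-$p$ group and let $\Lambda$ be the free pro-$p$ product of $H$ and $\bbZ_p$. The pair $H\leq\Lambda$ is projective. Indeed, given $\beta\colon\Delta\to\Lambda$ and $\Delta_1$, lift $H$ into $\Delta_1$, choose a $p$-Sylow subgroup of $\Delta$ that contains the lift, and lift $\bbZ_p$ into that Sylow subgroup. By \cite{BS2}, Theorem~1.1, the pair comes from a proper PAC extension $K/K_0$. Here $\gal(K)\cong H$, and $\gal(K_0)\cong\Lambda$ is pro-$p$.
\end{example}

\begin{example}
\textit{Real closed fields must be excluded.}
Let $K$ and $K'$ be distinct real closures of $\bbQ$ in $\tilde\bbQ$, and put $K_0=K\cap K'$. Then $K/K_0$ is proper, and it is dense by Lemma~\ref{lem:examples}. The group $\gal(K_0)$ is generated by two involutions, so it has an open abelian subgroup. Hence it contains no nonabelian free pro-$2$ group.
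\end{example}

\subsection{The Theorem on Random Automorphisms}
In the following examples $M$ is the base field.

\begin{example}
\textit{Alternative (a) of Theorem~\ref{thm:random} cannot be omitted.}
Let $K/K_0$ be as in the theorem and let $a\in K\smallsetminus K_0$. By Zorn's lemma we may replace $K_0$ by an intermediate field that is maximal among those not containing $a$. Then $\langle\gal(K),\bfsigma\rangle=\gal(K_0)$ whenever $\sigma_1(a)\neq a$, an event of measure at least $1/2$.

For such $\bfsigma$ choose $m>1$ with $\sigma_1^m(a)=\sigma_1(a)$. Then $\gal(K)$ and $\sigma_1^m,\sigma_2,\ldots,\sigma_e$ also generate $\gal(K_0)$. So (b) fails, for it would give an epimorphism onto $\bbZ/m\bbZ$ that kills all these generators.
\end{example}

\begin{example}
\textit{The conclusion of Theorem~\ref{thm:random} fails whenever $H=\gal(K)$ has uncountable weight.}
Put $G=\gal(K_0)$. Alternative (a) fails on $U^e$ for each proper open subgroup $U\geq H$. So it suffices to show that the set where (b) holds contains no set of positive measure. A set of positive measure contains a nonempty Baire set (\cite{Hal}, \S64, Theorem~H), and hence a coset $\bfsigma N^e$ with $N\normal G$ and $w(G/N)\leq\aleph_0$. We find in each such coset a tuple for which (b) fails.

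By Zorn's lemma and compactness there is a minimal subgroup $S\geq H$ with $SN=\langle H,\bfsigma\rangle N$. Choose $\bfsigma'\in S^e\cap\bfsigma N^e$. By minimality $S=\langle H,\bfsigma'\rangle$. Suppose that $\bfsigma'$ satisfies (b). Since $w(H)>\aleph_0$, there is $1\neq h\in H\cap N$. For a large prime $\ell$, the free product $S$ acts on $[\ell]$ in such a way that $h$ acts nontrivially, $H$ fixes a point, and $\sigma'_1$ is an $\ell$-cycle. The normal subgroup $N\cap S$ acts nontrivially, hence transitively. So the stabilizer $S_1$ of a point fixed by $H$ satisfies $H\leq S_1\neq S$ and $S_1N=SN$. This contradicts the minimality of $S$.
\end{example}

\begin{remark}
By Example~\ref{ex:prop}, Theorem~\ref{thm:random} does not extend to pro-$p$ groups $\gal(K)$. We have not decided whether it extends to infinite groups $\gal(K)$ that are not pro-$p$ but have an open pro-$p$ subgroup. This case does not occur for PAC extensions, and Theorem~\ref{thm:main} does cover it.
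\end{remark}

\begin{thebibliography}{99}
\bibitem{BS} L.~Bary-Soroker, \emph{On pseudo algebraically closed extensions of fields}, J. Algebra \textbf{322} (2009), 2082--2105; arXiv:0806.3851.
\bibitem{BS2} L.~Bary-Soroker, \emph{Projective pairs of profinite groups}, J. Algebra \textbf{324} (2010); cited from arXiv:0810.5440.
\bibitem{BSJ} L.~Bary-Soroker and M.~Jarden, \emph{PAC fields over finitely generated fields}, Math. Z. \textbf{260} (2008), 329--334.
\bibitem{DM} J.~D. Dixon and B.~Mortimer, \emph{Permutation Groups}, Springer, 1996.
\bibitem{FJ} M.~D. Fried and M.~Jarden, \emph{Field Arithmetic}, second edition, Springer, 2005.
\bibitem{Ge} W.-D. Geyer, \emph{Galois groups of intersections of local fields}, Israel J. Math. \textbf{30} (1978), 382--396.
\bibitem{Hal} P.~R. Halmos, \emph{Measure Theory}, Van Nostrand, 1950.
\bibitem{Ha} D.~Haran, \emph{Hilbertian fields under separable algebraic extensions}, Invent. Math. \textbf{137} (1999), 113--126.
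\bibitem{Ja94} M.~Jarden, \emph{Prosolvable subgroups of free products of profinite groups}, Comm. Algebra \textbf{22} (1994), 1467--1494.
\bibitem{Ja97} M.~Jarden, \emph{Large normal extensions of Hilbertian fields}, Math. Z. \textbf{224} (1997), 555--565.
\bibitem{Ja06} M.~Jarden, \emph{PAC fields over number fields}, J. Th\'eor. Nombres Bordeaux \textbf{18} (2006), 371--377.
\bibitem{JR} M.~Jarden and A.~Razon, \emph{Pseudo algebraically closed fields over rings}, Israel J. Math. \textbf{86} (1994), 25--59.
\bibitem{JTWY} W.~Johnson, C.-M. Tran, E.~Walsberg and J.~Ye, \emph{The \'etale-open topology and the stable fields conjecture}, arXiv:2009.02319.
\bibitem{KL} W.~M. Kantor and A.~Lubotzky, \emph{The probability of generating a finite classical group}, Geom. Dedicata \textbf{36} (1990), 67--87.
\bibitem{Ko} J.~Koenigsmann, \emph{Products of absolute Galois groups}, Int. Math. Res. Not. (2005), 1465--1486.
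\bibitem{LZ} L.~C. Lopes and P.~A. Zalesskii, \emph{Pro-$\mathcal C$ groups acting on profinite trees}, arXiv:2607.23875.
\bibitem{Lu} A.~Lubotzky, \emph{Random elements of a free profinite group generate a free subgroup}, Illinois J. Math. \textbf{37} (1993), 78--84.
\bibitem{Ne} K.~Neumann, \emph{Every finitely generated regular field extension has a stable transcendence base}, Israel J. Math. \textbf{104} (1998), 221--260.
\bibitem{Po} F.~Pop, \emph{On prosolvable subgroups of profinite free products and some applications}, Manuscripta Math. \textbf{86} (1995), 125--135.
\bibitem{Ra} A.~Razon, \emph{Splitting of $\tilde{\mathbb Q}/\mathbb Q$}, Arch. Math. \textbf{74} (2000), 263--265.
\bibitem{RZ} L.~Ribes and P.~Zalesskii, \emph{Profinite Groups}, second edition, Springer, 2010.
\end{thebibliography}

\end{document}
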